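\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb, mathtools, mathrsfs}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BTT}{\mathcal{B}^{(\mathrm{TT})}}
\newcommand{\Zw}{\mathcal{Z}_w^{(\mathbb{F}_q)}}
\newcommand{\Sw}{\mathscr{S}_w}
\newcommand{\Rw}{\mathscr{R}_w}
\newcommand{\Qw}{\mathscr{Q}_w}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\LiA}{\operatorname{Li}_A}
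\newcommand{\LiAS}{\operatorname{Li}_A^{\star}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\qp}{{}^{q+}}

\numberwithin{equation}{section}

\title{A short proof of the Hu--Huang--Lai--Li theorem on $\mathbb{F}_q$-linear relations among Thakur's multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hu, Huang, Lai and Li found the dimension and a basis of the $\mathbb{F}_q$-span of Thakur's multiple zeta values of a given weight. They also showed that their quadruple-carry relations generate all $\mathbb{F}_q$-linear relations among Carlitz multiple polylogarithm values of that weight. We obtain these three statements together from one short argument, which produces a basis of the relation space.

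The idea is to work with truncated sums and to retain the terms that vanish in the limit. The carry relations are then unitriangular in terms of star values, and a rank count replaces the study of identities among relations. As in the earlier proofs, the transcendence input is the known basis theorem over $\mathbb{F}_q(\theta)$.
\end{abstract}

\section{Introduction}

A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_k)$ of positive integers. Its \emph{depth} is $k$ and its \emph{weight} is $\wt(\fs)=s_1+\cdots+s_k$. We write $\cI$, $\cI_{>0}$ and $\cI_w$ for the sets of all tuples, of non-empty tuples, and of tuples of weight $w$. The set $[q]^\bullet$ consists of the tuples with no entry greater than $q$, including $\emptyset$. A comma between tuples means concatenation.

\subsection{Classical multiple zeta values}

For the real numbers $\zeta(\fs)=\sum_{n_1>\cdots>n_k\ge1}n_1^{-s_1}\cdots n_k^{-s_k}$, where $s_1>1$, there are three basic questions in each weight. One asks for the dimension of their $\mathbb{Q}$-span, for a basis, and for generators of the linear relations. Conjectural answers are given by Zagier's dimension formula, by Hoffman's basis \cite{Hoffman1997}, and by the extended double-shuffle relations \cite{IKZ2006}. Brown \cite{Brown2012} showed that Hoffman's elements span, but all three conjectures are open. This paper concerns the same questions in positive characteristic, with coefficients in a finite field.

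\subsection{Thakur's multiple zeta values in positive characteristic}

Fix a power $q$ of a prime $p$. Put $A=\Fq[\theta]$, $K=\Fq(\theta)$, $K_\infty=\Fq(\!(1/\theta)\!)$, and $\ell_n=\prod_{i=1}^n(\theta-\theta^{q^i})$ for $n\ge0$. Thakur's multiple zeta values \cite{Thakur2004} are the series
\[
\zeta_A(\fs)=\sum_{\substack{a_1,\ldots,a_k\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_k}}\frac1{a_1^{s_1}\cdots a_k^{s_k}}\in K_\infty .
\]
The Carlitz multiple polylogarithm values of Chang \cite{Chang2014} and their star versions are
\[
\LiA(\fs)=\sum_{n_1>\cdots>n_k\ge0}\frac1{\ell_{n_1}^{s_1}\cdots\ell_{n_k}^{s_k}},
\qquad
\LiAS(\fs)=\sum_{n_1\ge\cdots\ge n_k\ge0}\frac1{\ell_{n_1}^{s_1}\cdots\ell_{n_k}^{s_k}} .
\]
All three equal $1$ when $\fs=\emptyset$.

Let $\BTT_w$ be the set of tuples in $[q]^\bullet\cap\cI_w$ that do not end with $q$, so that $\BTT_0=\{\emptyset\}$. The following theorem settled conjectures of Todd and Thakur. Its spanning part is due to Ngo Dac \cite{Ngo2021}; we use only the independence.

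\begin{theorem}[Chang--Chen--Mishiba \cite{CCM2023}; Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP2024}]\label{thm_K}
The values $\zeta_A(\fs)$ with $\fs\in\BTT_w$ form a $K$-basis of the $K$-span of $\{\zeta_A(\fs)\mid\fs\in\cI_w\}$.
\end{theorem}

Over $\Fq$ the problem stayed open after Theorem \ref{thm_K}, and the first non-trivial relation was found only in 2026, by Im--Kim--Ngo Dac \cite{IKN2026}. Write $\Zw$ for the $\Fq$-span of $\{\zeta_A(\fs)\mid\fs\in\cI_w\}$. The next result lets us pass from $\zeta_A$ to $\LiA$. Since \cite{IKN2026} is a preprint, we include a proof in Section \ref{sec_span}.

\begin{theorem}[{\cite[Theorem 3.1]{IKN2026} and \cite[\S3]{Thakur2009}}]\label{thm_span}
The $\Fq$-span of $\{\LiA(\fs)\mid\fs\in\cI_w\}$ equals $\Zw$. If $\fs\in[q]^\bullet$, then $\LiA(\fs)=\zeta_A(\fs)$.
\end{theorem}

\subsection{Main results in this paper}

Let $\Sw$ be the $\Fq$-vector space with basis $\cI_w$, and let $\Rw$ be the kernel of the linear map $\LiA\colon\Sw\to K_\infty$. Operations on tuples are extended multilinearly to formal sums. The stuffle product $*$ has unit $\emptyset$ and satisfies
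\[
(a,\fs)*(b,\ft)=\big(a,\fs*(b,\ft)\big)+\big(b,(a,\fs)*\ft\big)+(a+b,\fs*\ft).
\]
For $\fs\neq\emptyset$, adding $a$ to the first entry gives ${}^{a+}\fs$, and adding $a$ to the last entry gives $\fs^{+a}$. We also put ${}^{a+}\emptyset=(a)$. Following \cite{HHLL2026}, set $\sfL\fs=(q-1)*\fs$ for every $\fs$, and
\[
\sfE\emptyset=(1),\quad \sfC\emptyset=(q),\qquad
\sfE\fs=\fs^{+1}+(\fs,1),\quad \sfC\fs=\qp\fs+(q,\fs)\quad(\fs\ne\emptyset).
\]
The \emph{quadruple-carry relations} \cite[Lemma 2.5 and Example 8.6]{HHLL2026} are the formal sums
\begin{equation}\label{eqn_Qtuple}
\big(\sfE(\fh,\sfC\fm),\sfL\ft\big)-\big(\sfE\fh,\sfL(\fm,\sfC\ft)\big),
\qquad \fh,\ft\in\cI,\ \fm\in\cI_{>0}.
\end{equation}
Let $\Qw\subset\Sw$ be the span of those of weight $w$. We give a new proof of the two main theorems of Hu, Huang, Lai and Li.

\begin{theorem}[{\cite[Theorem 1.7]{HHLL2026}}]\label{thm_Z}
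Let $\cB$ be the set of tuples with at most one entry greater than $q$ and no entry greater than $2q$, and put $\cB_w=\cB\cap\cI_w$. For every $w\ge1$, the values $\LiAS(\fs)$ with $\fs\in\cB_w$ form an $\Fq$-basis of $\Zw$. The dimensions satisfy
\[
\sum_{w\ge1}\big(\dim_{\Fq}\Zw\big)X^w=\frac{X(1-X^q)(1-2X+X^q)}{(1-2X+X^{q+1})^2}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{HHLL2026}}]\label{thm_R}
For every $w\ge1$, the spaces $\Rw$ and $\Qw$ coincide.
\end{theorem}

The proof in \cite{HHLL2026} has three stages. First, $\Rw=\Qw$ is obtained by showing that the nilpotent operator $\operatorname{Ind}$ of \cite{IKN2026} induces a surjection on $\Rw/\Qw$. Next, $\dim\Qw$ is bounded below using eight families of tuples, and above using the cube identity and the six-family identity. The basis is then deduced from the dimension.

Hu \cite{Hu2026b} later gave another route. He proves in two ways that $\Rw$ is generated by a family of relations built with operators in the style of Todd. The dimension is again a separate problem, solved afterwards from this generation theorem.

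Here we construct a basis of $\Rw$ directly (Theorem \ref{thm_basis}), and both theorems follow at once. We need no operator $\operatorname{Ind}$, no description of the linear dependencies among carry or quadruple-carry relations, and no separate bounds on $\dim\Qw$. The new step is Proposition \ref{prop_gen}. It shows that quadruple-carry relations, together with a small family of carry relations, generate all identities among truncated sums over $\Fq[\theta^q-\theta]$. The family is small enough that a comparison of degrees excludes it from any relation with constant coefficients.

Several ingredients are borrowed, although we prove them again in the form we need. The carry relations and their use for reduction come from \cite{IKN2026}, and rest on Thakur's fundamental relation \cite{Thakur2009}. The quadruple-carry relations, the order $\triangleleft$, and the minimal term of a quadruple-carry relation written in star values come from \cite{HHLL2026}; see Lemma 9.4 there. Identities among truncated sums are known as fixed relations, and the rank in Lemma \ref{lem_free} is equivalent to Hu's formula for their dimension over $K$ \cite{Hu2026a}. The encoding by words, with a linear substitution for star values, is standard in characteristic zero \cite{Hoffman1997,IKOO2011}.

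\medskip
\noindent\textbf{Statement on AI use.} The argument and the text were produced by an AI model (Claude, Anthropic). No step relies on machine computation.

\subsection{Structure of this paper and the notation list}

Section \ref{sec_carry} translates the relations into words. Section \ref{sec_free} computes the rank of the module of truncated sums, and Section \ref{sec_gen} finds generators for the identities among them. Section \ref{sec_main} proves Theorems \ref{thm_Z} and \ref{thm_R}. Section \ref{sec_span} proves Theorem \ref{thm_span} and is independent of Sections \ref{sec_free}--\ref{sec_main}.

\medskip
\noindent\textbf{Notation}:
\begin{align*}
D_1,\ \Lambda &: \text{the element } \theta^q-\theta, \text{ and the polynomial ring } \Fq[D_1]\subset K;\\
\sW,\ \sW_w &: \text{the free algebra } \Lambda\langle x,y\rangle, \text{ and its homogeneous part of degree } w;\\
u &: \text{the element } y-x \text{ of } \sW;\\
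\equiv &: \text{congruence modulo the right ideal } x\sW;\\
\langle P\rangle_n &: \text{the $n$-th truncated sum attached to } P\in\sW;\\
\sJ,\ \sJ_w &: \text{the elements of $\sW$, or of $\sW_w$, whose truncated sums all vanish};\\
P\approx V &: \text{$V$ is the minimal word of $P$ and has coefficient $\pm1$ (Definition \ref{def_order})}.
\end{align*}

\section{Carry relations and quadruple-carry relations}\label{sec_carry}

\subsection{Words and truncated sums}

Let $\sW=\Lambda\langle x,y\rangle$ be the ring of non-commutative polynomials over $\Lambda=\Fq[D_1]$, and put $u=y-x$. For a tuple $\fs=(s_1,\ldots,s_k)$, set
\[
u_\fs=ux^{s_1-1}\cdots ux^{s_k-1},\qquad y_\fs=yx^{s_1-1}\cdots yx^{s_k-1},\qquad u_\emptyset=y_\emptyset=1.
\]
The words in $x,u$ are the $x^ju_\fs$, and the words in $x,y$ are the $x^jy_\fs$. Each of these two families is a $\Lambda$-basis of $\sW$. We extend $\fs\mapsto u_\fs$ linearly to a map $\bS\mapsto u_{\bS}$ on formal sums. This identifies $\Sw$ with the image in $\sW/x\sW$ of the elements of $\sW_w$ that have coefficients in $\Fq$.

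For $n\ge0$, define $\Lambda$-linear maps $\langle\,\cdot\,\rangle_n\colon\sW\to K$ recursively by
\[
\langle1\rangle_n=1,\qquad
\langle xP\rangle_n=\frac{\langle P\rangle_n}{\ell_n},\qquad
\langle uP\rangle_n=\sum_{0\le m<n}\frac{\langle P\rangle_m}{\ell_m}.
\]
Then $\langle yP\rangle_n=\langle uP\rangle_{n+1}$. Thus $\langle u_\fs\rangle_n$ is the part of the series $\LiA(\fs)$ with $n_1<n$, and $\langle y_\fs\rangle_n$ is the part of $\LiAS(\fs)$ with $n_1\le n$. As $1/\ell_n\to0$, the limit $\LiA(P)\coloneqq\lim_n\langle P\rangle_n$ exists for every $P$, and
\begin{equation}\label{eqn_eval}
\LiA(u_\fs)=\LiA(\fs),\qquad \LiA(y_\fs)=\LiAS(\fs),\qquad \LiA(xP)=0.
\end{equation}
Put
\[
\sJ=\{P\in\sW\mid\langle P\rangle_n=0\text{ for all }n\ge0\},\qquad \sJ_w=\sJ\cap\sW_w.
\]
The recursion shows that $\sJ$ is a left ideal of $\sW$.

\subsection{Carry relations}

\begin{definition}\label{def_ops}
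Using $\sW=\Lambda\oplus x\sW\oplus u\sW$, define $\Lambda$-linear operators on $\sW$ by
\begin{align*}
\sfL(1)&=ux^{q-2}, & \sfL(xP)&=x\sfL(P), & \sfL(uP)&=u\sfL(P)+ux^{q-2}yP,\\
\sfC(1)&=ux^{q-1}, & \sfC(xP)&=0, & \sfC(uP)&=ux^{q-1}yP,\\
\sfU(1)&=y\sfL(1), & \sfU(xP)&=0, & \sfU(uP)&=y\sfL(uP),
\end{align*}
and put $\brho=\sfC+D_1\sfU$. The operators $\sfC$, $\sfU$, $\brho$ raise degrees by $q$.
\end{definition}

\begin{lemma}[carry relations]\label{lem_carry}
We have $H\brho(T)\in\sJ$ for all $H,T\in\sW$.
\end{lemma}

\begin{proof}
Put $\lambda_n=\sum_{m<n}\ell_m^{1-q}$. Induction on the degree of $P$ gives $\langle\sfL(P)\rangle_n=\lambda_n\langle P\rangle_n$. The only step that is not immediate is
\[
\lambda_n\langle uP\rangle_n
=\sum_{m<n}\frac{\lambda_m\langle P\rangle_m}{\ell_m}+\sum_{m\le i<n}\frac{\langle P\rangle_m}{\ell_i^{q-1}\ell_m}
=\langle u\sfL(P)+ux^{q-2}yP\rangle_n .
\]
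We also have $\ell_{m+1}/\ell_m^q=-D_1\lambda_{m+1}$. Indeed, $\ell_1=-D_1$, and for $m\ge1$,
\[
\frac{\ell_{m+1}}{\ell_m^q}-\frac{\ell_m}{\ell_{m-1}^q}
=\ell_m^{1-q}\Big((\theta-\theta^{q^{m+1}})-(\theta-\theta^{q^m})^q\Big)=-D_1\ell_m^{1-q}.
\]
Now let $T=1$ or $T=uP$. Since $\lambda_0=0$, these two facts give
\[
\langle\sfC(T)\rangle_n=\sum_{m<n}\frac{\langle T\rangle_{m+1}}{\ell_m^q}
=-D_1\sum_{m<n}\frac{\lambda_{m+1}\langle T\rangle_{m+1}}{\ell_{m+1}}=-D_1\langle\sfU(T)\rangle_n .
\]
The lemma follows, because $\brho$ vanishes on $x\sW$ and $\sJ$ is a left ideal.
\end{proof}

\subsection{Quadruple-carry relations}

For $T\in\sW$ and $M\in x\sW+u\sW$, put
\[
\bQ(M,T)=\sfC(M)\,\sfU(T)-\sfU\big(M\,\sfC(T)\big).
\]

\begin{lemma}[quadruple-carry relations]\label{lem_Q}
We have $H\bQ(M,T)\in\sJ$ for all $H\in\sW$, and $\Qw\subset\Rw$. If $\fh,\ft\in\cI$ and $\fm\in\cI_{>0}$ have total weight $w-2q$, then the class of $y_\fh\bQ(y_\fm,y_\ft)$ modulo $x\sW$ lies in $\Qw$.
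\end{lemma}

\begin{proof}
As $M$ has no constant term, $\sfC(MP)=\sfC(M)P$ for all $P$. Hence
\[
D_1\bQ(M,T)=\sfC(M)\brho(T)-\brho\big(M\sfC(T)\big),
\]
and the first claim follows from Lemma \ref{lem_carry}, since $D_1\ne0$ in $K$.

Substituting $y=x+u$ in Definition \ref{def_ops} gives $\sfC(u_\fs)=u_{\sfC\fs}$ and, by induction on the depth, $\sfL(u_\fs)=u_{\sfL\fs}$. Also $u_\fs y\equiv u_{\sfE\fs}$. So the formal sum \eqref{eqn_Qtuple} is the class of $u_\fh\bQ(u_\fm,u_\ft)$, and \eqref{eqn_eval} gives $\Qw\subset\Rw$.

Finally, $H\bQ(M,T)$ is trilinear, and it lies in $x\sW$ as soon as one of $H,M,T$ does. Each $y_\fs$ is congruent to an $\Fq$-combination of the $u_{\fs'}$ with $\wt(\fs')=\wt(\fs)$. This proves the last claim.
\end{proof}

\section{The rank of $\sW_w/\sJ_w$}\label{sec_free}

This section uses words in $x,u$. It contains our only appeal to Theorem \ref{thm_K}.

\begin{lemma}\label{lem_free}
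The $\Lambda$-module $\sW_w/\sJ_w$ is free, with basis
\begin{equation}\label{eqn_TT}
x^ju_\fs\qquad\big(0\le j\le w,\ \fs\in\BTT_{w-j}\big).
\end{equation}
Moreover, if $P\in\sW_w$ and $\LiA(P)=0$, then $P\in\sJ_w+x\sW$.
\end{lemma}

\begin{proof}
Order the words of length $w$ in $x,u$ by increasing number of letters $u$, and break ties lexicographically from the left, with $u$ before $x$. A word outside \eqref{eqn_TT} has the form $Hux^{q-1}$ or $Hux^qV$, with words $H,V$. By Lemma \ref{lem_carry}, $\sJ_w$ contains the corresponding element
\begin{align*}
H\brho(1)&=Hux^{q-1}+D_1H(x+u)ux^{q-2},\quad\text{or}\\
H\brho(uV)&=Hux^qV+Hux^{q-1}uV+D_1H(x+u)\sfL(uV).
\end{align*}
The operator $\sfL$ never lowers the number of letters $u$. So on each right-hand side, every word after the first either has more letters $u$ than the first, or has equally many and begins with $Hx$ instead of $Hu$. In both cases it comes later in the order. By descending induction, the words \eqref{eqn_TT} span $\sW_w/\sJ_w$.

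Now take a non-zero $\Lambda$-combination $P$ of the words \eqref{eqn_TT}. Write $P=\sum_{i\ge j}x^iP_i$, where $P_i$ is a combination of the $u_\fs$ with $\fs\in\BTT_{w-i}$, and $P_j\neq0$. By Theorems \ref{thm_K} and \ref{thm_span},
\[
\lim_{n\to\infty}\ell_n^{\,j}\langle P\rangle_n=\LiA(P_j)\ne0.
\]
Hence $P\notin\sJ_w$, and \eqref{eqn_TT} is a basis. If $\LiA(P)=0$, the same limit forces $j\ge1$, so $P\in x\sW$. Since $\LiA$ vanishes on $\sJ_w$, this proves the last assertion.
\end{proof}

\section{Minimal words and generators of $\sJ_w$}\label{sec_gen}

In this section and the next, a word means a word in $x,y$.

\subsection{The order $\triangleleft$}

\begin{definition}\label{def_order}
For distinct words $V,V'$ of equal length, write $V\triangleleft V'$ if
\begin{itemize}
\item $V$ has fewer letters $y$ than $V'$; or
\item they have equally many, and $V$ has $y$ at the rightmost position where they differ.
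\end{itemize}
For a homogeneous $P\in\sW$, write $P\approx V$ if $P$ is $\pm V$ plus a $\Lambda$-combination of words greater than $V$. We then call $V$ the \emph{minimal word} of $P$.
\end{definition}

This total order is preserved by multiplication by a word on either side. Therefore $P\approx V$ and $P'\approx V'$ imply $PP'\approx VV'$. Note that $u\approx x$, and that
\begin{equation}\label{eqn_key}
x^qy_\ft\ \triangleleft\ y_{\qp\ft}\qquad\text{for all }\ft\in\cI .
\end{equation}
Indeed, \eqref{eqn_key} reads $x^q\triangleleft yx^{q-1}$ if $\ft=\emptyset$, and $x^qyV\triangleleft yx^qV$ if $y_\ft=yV$.

\begin{lemma}\label{lem_min}
For $\ft\in\cI$ and $\fm\in\cI_{>0}$, we have
\[
\sfU(y_\ft)\approx y_{\qp\ft},\qquad
\brho(y_\ft)\approx x^qy_\ft,\qquad
\bQ(y_\fm,y_\ft)\approx y_{\qp\fm}\,x^qy_\ft .
\]
\end{lemma}

\begin{proof}
First, $\sfL(V)\approx x^{q-1}V$ for every word $V$. This is clear for $V=1$, and passes from $V$ to $xV$. It passes to $yV$ because $\sfL(yV)=y\sfL(V)+ux^{q-2}yV$ and $x^{q-1}yV\triangleleft yx^{q-1}V$. Consequently
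\[
\sfU(1)=yux^{q-2}\approx yx^{q-1},\qquad
\sfU(yV)=yu\sfL(V)+yux^{q-2}yV\approx yx^qV,
\]
since all words of $yux^{q-2}yV$ have more letters $y$ than $yx^qV$. This is the first claim.

Next, $\sfC(y_\ft)=ux^{q-1}y_\ft=y_{(q,\ft)}-x^qy_\ft\approx x^qy_\ft$. Together with \eqref{eqn_key}, this gives the second claim. It also gives
\[
\bQ(y_\fm,y_\ft)=\sfC(y_\fm)\sfU(y_\ft)-\sfU\big(y_{(\fm,q,\ft)}\big)+\sfU\big(y_{(\fm^{+q},\ft)}\big).
\]
The minimal words of these three terms are
\[
x^qy_\fm\cdot y_{\qp\ft},\qquad y_{\qp\fm}\cdot y_{(q,\ft)},\qquad y_{\qp\fm}\cdot x^qy_\ft .
\]
The third has fewer letters $y$ than the second. It is smaller than the first by \eqref{eqn_key}, because the left factors $x^qy_\fm$ and $y_{\qp\fm}$ have equally many letters $y$.
\end{proof}

\subsection{Generators of $\sJ_w$}

A tuple $\fs\notin\cB$ has two entries greater than $q$, or one entry greater than $2q$. So it can be written as $\fs=(\fh,(\qp\fm)^{+q},\ft)$ with $\fm\neq\emptyset$. Fix one such expression for each $\fs\notin\cB$, and put
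\begin{equation}\label{eqn_Qs}
\bQ_\fs\coloneqq y_\fh\,\bQ(y_\fm,y_\ft).
\end{equation}
This element has coefficients in $\Fq$, and $\bQ_\fs\approx y_\fs$ by Lemma \ref{lem_min}.

\begin{proposition}\label{prop_gen}
The $\Lambda$-module $\sJ_w$ is generated by the elements of degree $w$ among
\[
x^j\bQ_\fs\quad(j\ge0,\ \fs\notin\cB),\qquad
x^jy_\fh\,\brho(y_\ft)\quad(j\ge0,\ \fh,\ft\in[q]^\bullet).
\]
\end{proposition}

\begin{proof}
Let $\sJ'$ be the module they generate. Lemmas \ref{lem_carry} and \ref{lem_Q} give $\sJ'\subset\sJ_w$.

Every word $x^jy_\fs$ of length $w$ that contains the factor $x^q$ is the minimal word of a generator. By Lemma \ref{lem_min}, we may take
\begin{itemize}
\item $x^j\bQ_\fs$, if $\fs\notin\cB$;
\item $x^jy_\fh\brho(y_\ft)$, if $\fs\in\cB\setminus[q]^\bullet$, where $\fs=(\fh^{+q},\ft)$ with $\fh,\ft\in[q]^\bullet$ and $\fh\ne\emptyset$;
\item $x^{j-q}\brho(y_\fs)$, if $\fs\in[q]^\bullet$, in which case $j\ge q$.
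\end{itemize}
By descending induction, $\sW_w/\sJ'$ is spanned by the words of length $w$ with no factor $x^q$. Let $N$ be their number.

These are the words of length $w$ of the form $x^ry_\fs(yx^{q-1})^a$, where $0\le r<q$, $a\ge0$, and $\fs\in[q]^\bullet$ does not end with $q$. This expression is unique. Sending such a word to $x^{r+aq}u_\fs$ gives a bijection onto the basis \eqref{eqn_TT}. We therefore have surjections
\[
\Lambda^N\longrightarrow\sW_w/\sJ'\longrightarrow\sW_w/\sJ_w\cong\Lambda^N .
\]
A surjective endomorphism of $\Lambda^N$ is bijective. Hence the second arrow is injective, and $\sJ'=\sJ_w$.
\end{proof}

\begin{remark}
The third case above is the reason for using truncated sums. The minimal word $x^qy_\fs$ of $\brho(y_\fs)$ vanishes in the limit, so it is invisible in a formal sum of tuples. If it is discarded and $\fs\ne\emptyset$, the smallest remaining word has coefficient $\pm D_1$. This is not a unit of $\Lambda$, so the reduction above would fail.
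\end{remark}

\section{The proof of Theorems \ref{thm_Z} and \ref{thm_R}}\label{sec_main}

\subsection{A basis of $\Rw$}

We use the following observation twice. Suppose that some elements of $\sW_w$ have distinct minimal words, none of which begins with $x$. Then they are linearly independent modulo $x\sW$, because in a non-trivial combination the smallest minimal word involved cannot cancel.

\begin{theorem}\label{thm_basis}
For every $w\ge1$, the classes of the elements $\bQ_\fs$ with $\fs\in\cI_w\setminus\cB$ form an $\Fq$-basis of $\Rw$.
\end{theorem}

\begin{proof}
These classes lie in $\Rw$ by Lemma \ref{lem_Q}. In this proof, $\fs$ runs over $\cI_w\setminus\cB$, and $\fh,\ft$ run over the pairs of tuples in $[q]^\bullet$ of total weight $w-q$.

By Lemma \ref{lem_min}, $y_\fh\sfU(y_\ft)\approx y_{(\fh,\qp\ft)}$. The tuple $(\fh,\qp\ft)$ lies in $\cB$, and it determines $\fh$ and $\ft$. Indeed, if it has an entry greater than $q$, then $\ft$ starts there, and otherwise $\ft=\emptyset$. On the other hand, $\bQ_\fs\approx y_\fs$ with $\fs\notin\cB$. By the observation,
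\begin{equation}\label{eqn_indep}
\text{the } y_\fh\sfU(y_\ft) \text{ and the } \bQ_\fs \text{ together are linearly independent modulo } x\sW .
\end{equation}

It remains to show that the $\bQ_\fs$ span. Let $\bR\in\Rw$. By Lemma \ref{lem_free} and Proposition \ref{prop_gen}, there are $a_{\fh,\ft},b_\fs\in\Fq[D_1]$ such that
\begin{equation}\label{eqn_R}
u_{\bR}\equiv\sum_{\fh,\ft}a_{\fh,\ft}\,y_\fh\sfC(y_\ft)+\sum_{\fh,\ft}D_1a_{\fh,\ft}\,y_\fh\sfU(y_\ft)+\sum_\fs b_\fs\bQ_\fs .
\end{equation}
The elements $u_{\bR}$, $y_\fh\sfC(y_\ft)$, $y_\fh\sfU(y_\ft)$ and $\bQ_\fs$ all have coefficients in $\Fq$.

Suppose that the largest degree $e$ in $D_1$ among the polynomials $D_1a_{\fh,\ft}$ and $b_\fs$ is positive, and compare the coefficients of $D_1^e$ in \eqref{eqn_R}. The left-hand side and the first sum contribute nothing. The other two sums then give a non-trivial dependence, contradicting \eqref{eqn_indep}. Hence every $a_{\fh,\ft}$ is zero and every $b_\fs$ lies in $\Fq$, as required.
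\end{proof}

\subsection{The relations, the basis, and the dimension formula}

\begin{proof}[Proof of Theorem \ref{thm_R}]
By Lemma \ref{lem_Q}, we have $\Qw\subset\Rw$, and $\Qw$ contains the basis of $\Rw$ given by Theorem \ref{thm_basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Z}]
Take $\bQ_\fs$ for each $\fs\in\cI_w\setminus\cB$ and $y_\fs$ for each $\fs\in\cB_w$. These $\#\cI_w$ elements have the distinct minimal words $y_\fs$, so their classes form a basis of $\Sw$. The map $\LiA\colon\Sw\to K_\infty$ has image $\Zw$ by Theorem \ref{thm_span}, and the $\bQ_\fs$ form a basis of its kernel by Theorem \ref{thm_basis}. Hence the values $\LiA(y_\fs)=\LiAS(\fs)$ with $\fs\in\cB_w$ form a basis of $\Zw$.

Put $\Delta=1-2X+X^{q+1}$. The generating function of $[q]^\bullet$ by weight is $G=(1-X-\cdots-X^q)^{-1}=(1-X)/\Delta$. Therefore
\begin{align*}
\sum_{w\ge1}\#\cB_w\,X^w&=G-1+(X^{q+1}+\cdots+X^{2q})\,G^2\\
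&=\frac{X(1-X^q)}{\Delta}+\frac{X^{q+1}(1-X^q)(1-X)}{\Delta^2}
=\frac{X(1-X^q)(1-2X+X^q)}{\Delta^2}.\qedhere
\end{align*}
\end{proof}

\section{The proof of Theorem \ref{thm_span}}\label{sec_span}

Theorem \ref{thm_span} is taken as an input in \cite{HHLL2026}. For completeness, we derive it from the classical generating function for power sums; compare \cite[\S3]{Thakur2009}. We use the following result of Carlitz \cite{Carlitz1935}, which is also in \cite[Chapter 2]{Thakur2004}: the polynomial
\[
e_n(z)=z\prod_{0\neq a\in A,\ \deg a<n}(1-z/a)
\]
is $\Fq$-linear and satisfies $e_n(\theta^n)=\ell_n$.

\begin{proof}[Proof of Theorem \ref{thm_span}]
Comparing degrees, roots and linear terms gives $e_{n+1}=e_n-\ell_n^{1-q}e_n^q$. Hence
\begin{equation}\label{eqn_e}
e_n=z-\sum_{m<n}\ell_m^{1-q}e_m^q .
\end{equation}
The roots of $\ell_n-e_n(z)$ are the monic polynomials $a$ of degree $n$. Its logarithmic derivative gives $\sum_a(a-z)^{-1}=(\ell_n-e_n(z))^{-1}$. Taking the coefficient of $z^{s-1}$, we find
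\begin{equation}\label{eqn_power}
\sum_{a\text{ monic},\ \deg a=n}\frac1{a^s}=\sum_{k=1}^s\frac{c_{s,k}(n)}{\ell_n^k},
\qquad c_{s,k}(n)=[z^{s-1}]\,e_n^{k-1}.
\end{equation}
Since $z^q$ divides $e_n-z$, we have $c_{s,s}=1$, and $c_{s,k}=0$ for $k<s\le q$. This proves $\zeta_A(\fs)=\LiA(\fs)$ for $\fs\in[q]^\bullet$.

Let $\sH_w$ be the $\Fp$-span of the sequences $n\mapsto\langle u_\fs\rangle_n$ with $\fs\in\cI_w$. The stuffle product gives $\sH_v\sH_w\subset\sH_{v+w}$. If $f\in\sH_w$ and $k\ge1$, then $n\mapsto\sum_{m<n}f(m)/\ell_m^k$ lies in $\sH_{w+k}$, and is expressed by tuples with first entry $k$. Induction on $i$ in \eqref{eqn_e} now shows that $n\mapsto[z^i]e_n$ lies in $\sH_{i-1}$. Consequently $c_{s,k}\in\sH_{s-k}$.

Let $\zeta_{<n}(\fs)$ be the part of $\zeta_A(\fs)$ with $\deg a_1<n$, and put $\zeta_{<n}(\emptyset)=1$. By \eqref{eqn_power},
\[
\zeta_{<n}(s,\ft)=\sum_{m<n}\frac{\zeta_{<m}(\ft)}{\ell_m^s}
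+\sum_{k=1}^{s-1}\ \sum_{m<n}\frac{c_{s,k}(m)\,\zeta_{<m}(\ft)}{\ell_m^k}.
\]
By induction on the depth, $\zeta_{<n}(\fs)-\langle u_\fs\rangle_n$ is therefore an $\Fp$-combination, independent of $n$, of terms $\langle u_{\fs'}\rangle_n$, where $\fs'$ has the same weight as $\fs$ and is lexicographically smaller. Letting $n\to\infty$ expresses the $\zeta_A(\fs)$ of weight $w$ in terms of the $\LiA(\fs)$ by a unitriangular matrix over $\Fp$. So the two families have the same $\Fq$-span.
\end{proof}

\end{document}
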